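\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\dom}{\overline{D}}
\newcommand{\teq}{\mathit{TEQ}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Membership in the Tournament Equilibrium Set is PSPACE-complete for Three Voters, and Finding a Member is PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz's tournament equilibrium set (TEQ) selects winners from pairwise comparisons by a recursion over subtournaments. Membership in TEQ has long been known to be NP-hard, and Dickey and Terzoglou recently proved it PSPACE-complete. In their hard instances every subtournament has an alternative with at most three dominators, and some winner is easy to find. They left open whether two dominators suffice and whether a winner can always be found efficiently. We answer both questions. Membership is PSPACE-complete even if every subtournament has an alternative with at most two dominators and, at the same time, the tournament is the majority relation of three voters. Neither number can be lowered unless P equals PSPACE. In general tournaments, it is PSPACE-hard to find even one member of TEQ, and PSPACE-complete to decide whether the minimal retentive set is unique.
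\end{abstract}

\section{Introduction}

When a group compares alternatives two at a time by majority vote, the outcome may be cyclic, and there may be no alternative that beats all the others. Tournament solutions are rules for choosing winners in this situation \cite{Laslier}. The tournament equilibrium set (TEQ) of Schwartz \cite{Schwartz} asks for a smallest set of alternatives that contains, with each of its members, the best alternatives among those that beat this member, where ``best'' is again understood in the sense of TEQ. Schwartz conjectured that such a \emph{minimal retentive set} is always unique. This was refuted by Brandt et al.\ \cite{BCK}, and Brandt and Seedig \cite{BS} gave a counterexample with 24 alternatives.

Brandt, Fischer, and Harrenstein \cite{BFH} showed that membership in TEQ is NP-hard (see also \cite{BFHM}), and Bachmeier et al.\ \cite{Bachmeier} obtained NP-hardness for majority relations of seven voters. As far as we know, seven has remained the best bound for TEQ, whereas hardness for three voters has now been established for the rules of Kemeny and Slater \cite{Peters,Madarasi}. The strongest results on TEQ are due to Dickey and Terzoglou \cite{DT}. They prove that membership is PSPACE-complete, even if every subtournament has an alternative with at most three dominators. With one dominator in place of three the problem is in P, and with two they obtain NP-hardness; PSPACE-hardness for two dominators is their main open question. They also show that a member of TEQ can be found in quadratic time if some alternative has at most four dominators, and they leave open whether one can be found in polynomial time in general. For the Banks set, which contains TEQ, finding a member is easy \cite{Hudry} although recognizing one is NP-complete \cite{Woeginger}.

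We first show that membership in TEQ is PSPACE-complete for tournaments that satisfy the two-dominator condition and are induced by three voters (Theorem~\ref{thm:three}). This determines the complexity for every fixed dominator bound and for every fixed number of voters. We then use this result to show that TEQ behaves differently from the Banks set: finding an arbitrary member is PSPACE-hard (Theorem~\ref{thm:find}), and so is computing any refinement of TEQ. The same construction shows that it is PSPACE-complete to decide whether a given tournament satisfies Schwartz's conjecture (Theorem~\ref{thm:unique}).

Several ingredients come from earlier work. Steering the recursion through a nearly transitive tournament with a few reversed edges goes back to \cite{BFH}. Encoding truth values by deletions, wrapping one layer per quantifier around a single inner tournament, and shielding the inner tournament by two extra alternatives all occur in \cite{DT}. What is new in our first reduction is the way in which clauses and universal quantifiers are evaluated, which needs so few reversed edges that two voters can supply all of them. Our second reduction modifies the tournament of \cite{BS} so that each of its halves retains a retentive set only if a prescribed membership query has a negative answer.

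\section{Preliminaries}

A \emph{tournament} $T=(A,\succ)$ consists of a finite set $A$ of \emph{alternatives} and an asymmetric relation $\succ$ under which any two distinct alternatives are comparable. If $x\succ y$, then $x$ \emph{dominates} $y$, and $X\succ Y$ means that every member of $X$ dominates every member of $Y$. We identify a subset $X\subseteq A$ with the subtournament it induces. The set of \emph{dominators} of $y$ in $X$ is $\dom_X(y)=\set{x\in X\colon x\succ y}$, and the subscript is dropped for $X=A$. A member of $X$ without dominators in $X$ is the \emph{Condorcet winner} of~$X$.

A \emph{voter} is a linear order on $A$. A list of voters \emph{induces} $T$ if $x\succ y$ holds precisely when more than half of them rank $x$ above $y$. We say that $T$ satisfies the \emph{$k$-dominator condition} if every non-empty $X\subseteq A$ contains an alternative with at most $k$ dominators in~$X$.

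\begin{definition}[Tournament equilibrium set]
Let $\teq(\emptyset)=\emptyset$. A non-empty set $R\subseteq X$ is \emph{retentive in $X$} if $\teq(\dom_X(x))\subseteq R$ for all $x\in R$. For non-empty $X$, the set $\teq(X)$ is the union of the inclusion-minimal retentive sets in $X$.
\end{definition}

The minimal retentive sets are the strongly connected components without incoming edges of the relation ``$x\in\teq(\dom_X(y))$'', so this agrees with the definition by top cycles in \cite{BFH}. The recursion has depth at most $|A|$ and stores one such relation per level. Hence TEQ and all minimal retentive sets can be computed in polynomial space.

For non-empty $X$, the set $\teq(X)$ is itself retentive. So is every non-empty intersection of retentive sets. In particular, if an alternative $a$ lies in every retentive set, then the minimal retentive set is unique, and $\teq(X)$ is the least retentive set containing $a$. We also need the following standard facts.

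\begin{proposition}\label{prop:basic}
Let $X$ be a non-empty tournament.
\begin{enumerate}
\item\label{itm:meet} For each $x\in X$, every retentive set in $X$ contains $x$ or a dominator of $x$.
\item\label{itm:dominant} If $\emptyset\neq B\subseteq X$ and $B\succ X\setminus B$, then $\teq(X)=\teq(B)$. In particular, $\teq(X)=\set c$ if $c$ is the Condorcet winner of $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove \ref{itm:meet} by induction on $|X|$. Let $R$ be retentive and $y\in R$. If $y=x$ or $y\succ x$, we are done. Otherwise $x\in\dom_X(y)$, and by induction the subset $\teq(\dom_X(y))$ of $R$ contains $x$ or a dominator of $x$.

In \ref{itm:dominant}, all dominators of members of $B$ lie in $B$. So $B$ is retentive, and a subset of $B$ is retentive in $X$ if and only if it is retentive in $B$. By \ref{itm:meet}, every minimal retentive set in $X$ meets $B$ and is therefore contained in $B$.
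\end{proof}

It will be convenient to specify a tournament by a \emph{list} of its alternatives and a set of \emph{back edges}. A back edge makes a later alternative dominate an earlier one. In all other pairs the earlier alternative dominates the later one.

Our reductions start from the problem of deciding whether a closed quantified Boolean formula in prenex form with a matrix in conjunctive normal form is true. This problem is PSPACE-complete \cite{SM}.

\section{Alternatives with at Most Two Dominators}

An alternative with few dominators gives a starting point from which TEQ can be traced. Dickey and Terzoglou \cite{DT} show that the minimal retentive set is unique as soon as some alternative has at most four dominators. We only need the case of two, but in an explicit form.

\begin{lemma}\label{lem:root}
Let $c\in X$, and suppose that $\dom_X(c)=\set a$, or that $\dom_X(c)=\set{a,b}$ with $a\succ b$. Then every retentive set in $X$ contains $a$.
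\end{lemma}
\begin{proof}
Let $R$ be retentive. By Proposition~\ref{prop:basic}, $R$ contains $c$ or a dominator of $c$, and $c\in R$ implies $a\in R$ because $\teq(\dom_X(c))=\set a$. This settles the case of a single dominator and leaves only the possibility that $b\in R$.

As $a\succ b$, there is some $x\in\teq(\dom_X(b))\subseteq R$. Assume $x\neq a$. Since $x\succ b\succ c$, we have $x\notin\set{a,b,c}$. Thus $\dom_X(x)$ contains $c$ but not $b$. In $\dom_X(x)$, either $c$ is the Condorcet winner or $a$ is its only dominator. By the case already settled, the subset $\teq(\dom_X(x))$ of $R$ contains $c$ or $a$. Hence $a\in R$.
\end{proof}

\begin{lemma}\label{lem:step}
In the situation of Lemma~\ref{lem:root}, suppose that $\dom_X(a)\neq\emptyset$ and, if $b$ exists, that every member of $\teq(\dom_X(a))$ dominates $b$. Then
\[
\teq(X)=\set{c,a}\cup\teq(\dom_X(a)).
\]
\end{lemma}
\begin{proof}
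Each $x\in\teq(\dom_X(a))$ dominates all dominators of $c$. So $c$ dominates $x$ and is the Condorcet winner of $\dom_X(x)$. There is at least one such $x$, and $\teq(\dom_X(c))=\set a$. The right-hand side is therefore the least retentive set containing $a$, and Lemma~\ref{lem:root} applies.
\end{proof}

Lemma~\ref{lem:step} describes a recursion that does not branch. In the next configuration there are two branches, and the result of the first decides whether the second is taken.

\begin{lemma}\label{lem:fork}
Let $H$ be a non-empty tournament with disjoint proper subsets $F$ and $G$. Let $X$ be obtained from $H$ by adding five alternatives according to the list
\[
c,\ f,\ H,\ f^*,\ a,\ b,
\]
with additional back edges $f^*\succ f$, $a\succ\set c\cup F$, and $b\succ\set c\cup G$. Then
\[
\teq(X)\cap H=
\begin{cases}
\teq(H\setminus F)&\text{if }\teq(H\setminus F)\cap G=\emptyset,\\
\teq(H\setminus F)\cup\teq(H\setminus G)&\text{otherwise.}
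\end{cases}
\]
\end{lemma}
\begin{proof}
We have $\dom_X(c)=\set{a,b}$ and $a\succ b$, so $\teq(X)$ is the least retentive set containing $a$. We claim that
\[
\teq(\dom_X(x))=
\begin{cases}
\set a&\text{if }x=c,\\
\set{f,f^*}\cup\teq(H\setminus F)&\text{if }x=a,\\
\set{f,f^*}\cup\teq(H\setminus G)&\text{if }x=b,\\
\set{c,a,f}&\text{if }x\in F,\\
\set{c,b,f}&\text{if }x\in G,\\
\set c&\text{otherwise.}
\end{cases}
\]
The first line is clear. In both $\dom_X(a)=\set{f,f^*}\cup(H\setminus F)$ and $\dom_X(b)=\set{f,f^*,a}\cup(H\setminus G)$, the only dominator of $f$ is $f^*$. The dominators of $f^*$ in these sets are $H\setminus F$ and $H\setminus G$, respectively, so Lemma~\ref{lem:step} gives the second and third lines. For $x\in F$ we have $\dom_X(x)=\set{c,f,a}\cup\dom_H(x)$. In this set the only dominator of $c$ is $a$, and $f$ is the Condorcet winner among the dominators of $a$. Lemma~\ref{lem:step} gives the fourth line, and the fifth is analogous. For every other $x$, the set $\dom_X(x)$ contains $c$ but neither $a$ nor $b$, so $c$ is its Condorcet winner.

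Consequently, every retentive set includes $R=\set{a,c,f,f^*}\cup\teq(H\setminus F)$. If $R$ is disjoint from $G$, it is retentive. Otherwise every retentive set also includes $\set b\cup\teq(H\setminus G)$, and the union of this set with $R$ is retentive.
\end{proof}

\section{PSPACE-Completeness of Membership for Three Voters}

Throughout this section, let
\[
\Phi=Q_1x_1\cdots Q_nx_n\,(K_1\wedge\dots\wedge K_m),\qquad n,m\ge1,
\]
where the clause $K_j$ has only positive literals if $j$ is odd and only negative literals if $j$ is even. This loses no generality. A clause $P\vee N$ with positive part $P$ and negative part $N$ can be replaced by the two clauses $P\vee y$ and $N\vee\neg y$, where $y$ is a new variable that is quantified existentially at the end of the prefix. We put $\lambda_{j,i}=x_i$ for odd $j$ and $\lambda_{j,i}=\neg x_i$ for even $j$. Every literal of $K_j$ is then of the form $\lambda_{j,i}$.

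The tournament for $\Phi$ consists of nested layers around a transitive core. Each branch of the recursion deletes part of the core and selects the first remaining alternative. A satisfied clause $K_j$ deletes an obstacle $z_j$ at the front of the core. A universal quantifier $Q_i$ waits for its signal $s_i$ to be selected in the branch $x_i=0$, and only then opens the branch $x_i=1$, in which $s_i$ is deleted. The decision node $d$ comes last.

\begin{definition}[The tournament $T_\Phi$]\label{def:main}
We define lists $M_{m+1}\subset\dots\subset M_1=A_{n+1}\subset\dots\subset A_1$ together with back edges.

\emph{Core.} The list $M_{m+1}$ consists of $z_1,\dots,z_m$, followed by one alternative $s_i$ for each $i$ with $Q_i=\forall$, in decreasing order of $i$, followed by $d$.

\emph{Clause layers.} For $j=m,\dots,1$, take alternatives $\ell_{j,i}$ and $\ell^*_{j,i}$ for $1\le i\le n$. Let $L_j$ list the $\ell_{j,i}$ for which $\lambda_{j,i}$ occurs in $K_j$, and let $N_j$ list the other $\ell_{j,i}$. Let $L_j^*$ and $N_j^*$ list the corresponding starred alternatives in the reverse order. Then $M_j$ is the list
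\[
N_j,\ L_j,\ c_j,\ r_j,\ g_j,\ M_{j+1},\ g_j^*,\ r_j^*,\ c_j^1,\ L_j^*,\ c_j^0,\ N_j^*
\]
with the new back edges
\begin{gather*}
\ell^*_{j,i}\succ\ell_{j,i}\quad\text{for all $i$},\qquad
\ell^*_{j,i}\succ\ell_{j+1,i}\quad\text{for all $i$, if $j<m$},\\
g_j^*\succ g_j,\qquad r_j^*\succ\set{r_j,z_j},\qquad c_j^1\succ c_j,\qquad c_j^0\succ\set{c_j,c_j^1,r_j}.
\end{gather*}

\emph{Quantifier layers.} For $i=n,\dots,1$, the list $A_i$ is
\[
\begin{array}{ll}
q_i,\ f_i,\ A_{i+1},\ f_i^*,\ q_i^0,\ q_i^1&\text{if }Q_i=\forall,\\[2pt]
q_i,\ f_i,\ e_i,\ A_{i+1},\ e_i^*,\ f_i^*,\ q_i^0,\ q_i^1&\text{if }Q_i=\exists.
\end{array}
\]
In both cases we add the back edges $f_i^*\succ f_i$, $q_i^0\succ\set{q_i,\ell_{1,i}}$, and $q_i^1\succ q_i$. If $Q_i=\forall$, we also add $q_i^1\succ s_i$. If $Q_i=\exists$, we also add $q_i^1\succ e_i$ and $e_i^*\succ e_i$.

The tournament $T_\Phi$ is given by the list $A_1$ and all of these back edges.
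\end{definition}

Figure~\ref{fig:clause} shows a clause layer. We first verify the two structural restrictions. That the back edges can be supplied by two voters whenever they form a partial order of dimension two is the principle behind the description of three-voter majority relations in \cite{Bachmeier}, which builds on \cite{DM}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=1.15cm,>=latex,
  alt/.style={draw,circle,inner sep=0pt,minimum size=7.5mm,font=\small}]
\node[alt] (n0) at (0,0) {$\ell_{j,1}$};
\node[alt] (n1) at (1,0) {$\ell_{j,2}$};
\node[alt] (n2) at (2,0) {$c_j$};
\node[alt] (n3) at (3,0) {$r_j$};
\node[alt] (n4) at (4,0) {$g_j$};
\node[draw,fill=black!12,inner sep=2pt,minimum height=6mm,font=\small] at (5,0) {$M_{j+1}$};
\node[alt] (n6) at (6,0) {$g_j^*$};
\node[alt] (n7) at (7,0) {$r_j^*$};
\node[alt] (n8) at (8,0) {$c_j^1$};
\node[alt] (n9) at (9,0) {$\ell_{j,2}^*$};
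\node[alt] (n10) at (10,0) {$c_j^0$};
\node[alt] (n11) at (11,0) {$\ell_{j,1}^*$};
\draw[->] (n11) to[bend right=42] (n0);
\draw[->] (n9) to[bend right=42] (n1);
\draw[->] (n8) to[bend right=42] (n2);
\draw[->] (n7) to[bend right=45] (n3);
\draw[->] (n6) to[bend right=55] (n4);
\draw[->] (n10) to[bend left=42] (n2);
\draw[->] (n10) to[bend left=34] (n3);
\draw[->] (n10) to[bend left=50] (n8);
\end{tikzpicture}
\caption{The layer of a clause $K_j$ that contains $\lambda_{j,2}$ but not $\lambda_{j,1}$, for $n=2$. The back edges into $M_{j+1}$ are not drawn. All remaining edges point to the right.}
\label{fig:clause}
\end{figure}

\begin{lemma}\label{lem:structure}
The tournament $T_\Phi$ satisfies the $2$-dominator condition and is induced by three voters, which can be computed from $\Phi$ in polynomial time.
\end{lemma}
\begin{proof}
By inspection, each alternative is the target of at most two back edges. So the first alternative of any subset has at most two dominators in that subset.

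We now construct two voters who both rank $x$ above $y$ precisely when there is a back edge from $x$ to $y$. Together with a voter who follows the list, they induce $T_\Phi$. It suffices to construct the two orders on each connected component of the graph of back edges, since the two voters can then arrange the components in opposite orders.

For each $j$ there is a component $\set{c_j,c_j^0,c_j^1,r_j,r_j^*,z_j}$. The orders
\[
c_j^0,\ c_j^1,\ c_j,\ r_j^*,\ r_j,\ z_j
\qquad\text{and}\qquad
r_j^*,\ z_j,\ c_j^0,\ r_j,\ c_j^1,\ c_j
\]
agree exactly on its six back edges. The other components are the single alternative $d$, the single edges $f_i^*\succ f_i$ and $g_j^*\succ g_j$, and for each $i$ the path
\[
\cdots\prec q_i^1\succ q_i\prec q_i^0\succ\ell_{1,i}\prec\ell^*_{1,i}\succ\ell_{2,i}\prec\dots\succ\ell_{m,i}\prec\ell^*_{m,i},
\]
which begins with $s_i$ if $Q_i=\forall$ and with $e_i^*\succ e_i$ if $Q_i=\exists$. Each of these is a path $w_1,\dots,w_k$ whose edges alternate in direction. Put $\varepsilon_t=3/2$ if $w_t$ has an outgoing back edge, and $\varepsilon_t=0$ otherwise. Order the $w_t$ once by decreasing $\varepsilon_t+t$ and once by decreasing $\varepsilon_t-t$. There are no ties, and $w_t$ is above $w_u$ in both orders if and only if $\varepsilon_t-\varepsilon_u>|t-u|$. This holds precisely for the back edges.
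\end{proof}

The clause layers evaluate the matrix without branching. In layer $j$, the alternative $\ell_{j,i}$ is present if and only if $\lambda_{j,i}$ is true. The clause is tested by the position of $c_j^0$ in the list: each true literal of $K_j$ sends the recursion to a dominator set that no longer contains $c_j^0$.

\begin{lemma}\label{lem:matrix}
Let $\alpha$ be a truth assignment to $x_1,\dots,x_n$, and put $\Lambda_j=\set{\ell_{j,i}\colon\alpha\text{ falsifies }\lambda_{j,i}}$ for $1\le j\le m$. Let $Z\subseteq M_{m+1}\setminus\set d$. Then the only member of $M_{m+1}$ in $\teq(M_1\setminus(\Lambda_1\cup Z))$ is the first alternative of
\[
M_{m+1}\setminus\bigl(Z\cup\set{z_j\colon\alpha\text{ satisfies }K_j}\bigr).
\]
\end{lemma}
\begin{proof}
Put $\Lambda_{m+1}=\emptyset$. We show for all $1\le j\le m$ and all $Z\subseteq M_{m+1}\setminus\set d$ that
\begin{equation}\label{eq:layer}
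\teq(M_j\setminus(\Lambda_j\cup Z))\cap M_{j+1}=\teq(M_{j+1}\setminus(\Lambda_{j+1}\cup Z')),
\end{equation}
where $Z'=Z\cup\set{z_j}$ if $\alpha$ satisfies $K_j$, and $Z'=Z$ otherwise. The lemma follows by applying this for $j=1,\dots,m$, because $M_{m+1}$ is transitive.

Start with $X=M_j\setminus(\Lambda_j\cup Z)$. If the first alternative of $X$ has a single dominator $a$ in $X$, and both lie outside $M_{j+1}$, then by Lemma~\ref{lem:step} we may replace $X$ by $\dom_X(a)$ without changing $\teq(X)\cap M_{j+1}$. We call this \emph{passing to $a$}. All dominator sets to which we pass contain $d$ and are thus non-empty.

Suppose that the first alternative of $X$ is $\ell_{j,i}$. Its only dominator in $X$ is $\ell^*_{j,i}$, since the other back edge into $\ell_{j,i}$ starts outside $M_j$. Passing to $\ell^*_{j,i}$ removes $\ell_{j,i}$, the alternative $\ell_{j+1,i}$ if $j<m$, and all alternatives from $\ell^*_{j,i}$ onwards. Nothing else is removed. As the starred alternatives are listed in reverse order, the partners of the remaining $\ell_{j,i'}$ survive, and we can repeat this until $c_j$ is first.

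At this point we have passed to $\ell^*_{j,i}$ for exactly those $i$ for which $\lambda_{j,i}$ is true. For $j<m$, these are the $i$ for which $\lambda_{j+1,i}$ is false. So what remains of $M_{j+1}$ is $H=M_{j+1}\setminus(\Lambda_{j+1}\cup Z)$, and $X$ consists of
\[
c_j,\ r_j,\ g_j,\ H,\ g_j^*,\ r_j^*,\ c_j^1,
\]
followed by some of the $\ell^*_{j,i}$ and possibly $c_j^0$. The alternative $c_j^0$ has been removed if and only if we have passed to a member of $L_j^*$, that is, if and only if $\alpha$ satisfies $K_j$.

If $\alpha$ satisfies $K_j$, the only dominator of $c_j$ is $c_j^1$. Passing to it leaves $r_j,g_j,H,g_j^*,r_j^*$. We then pass to $r_j^*$, which removes $z_j$ from $H$, and finally to $g_j^*$. This leaves $H\setminus\set{z_j}$, as required.

If $\alpha$ does not satisfy $K_j$, then $\dom_X(c_j)=\set{c_j^0,c_j^1}$ with $c_j^0\succ c_j^1$. The set $\dom_X(c_j^0)$ consists of $g_j,H,g_j^*,r_j^*$ and the members of $L_j^*$. In this set the only dominator of $g_j$ is $g_j^*$, and the dominators of $g_j^*$ are the members of $H$. By Lemma~\ref{lem:step},
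\[
\teq(\dom_X(c_j^0))=\set{g_j,g_j^*}\cup\teq(H).
\]
All of these alternatives dominate $c_j^1$. So Lemma~\ref{lem:step} also applies to $X$, with $c=c_j$, $a=c_j^0$, and $b=c_j^1$, and yields $\teq(X)\cap M_{j+1}=\teq(H)$. This proves \eqref{eq:layer}.
\end{proof}

\begin{theorem}\label{thm:three}
Deciding membership in the tournament equilibrium set is PSPACE-complete, even if the tournament satisfies the $2$-dominator condition and is given by three voters who induce it.
\end{theorem}
\begin{proof}
The problem is in PSPACE, and $T_\Phi$ has $O(nm)$ alternatives. In view of Lemma~\ref{lem:structure}, it remains to show that $d\in\teq(T_\Phi)$ if and only if $\Phi$ is true.

Let $1\le i\le n+1$, and let $\alpha\in\set{0,1}^{i-1}$ assign values to $x_1,\dots,x_{i-1}$. Write $\Phi(\alpha)$ for the formula obtained by dropping the first $i-1$ quantifiers and substituting these values. Define
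\begin{align*}
S_i&=\set d\cup\set{s_k\colon k<i,\ Q_k=\forall},\\
A(\alpha)&=A_i\setminus\bigl(\set{\ell_{1,k}\colon k<i,\ \alpha_k=0}\cup\set{s_k\colon k<i,\ Q_k=\forall,\ \alpha_k=1}\bigr),
\end{align*}
and let $\sigma(\alpha)$ be the first alternative of $S_i\cap A(\alpha)$. We prove by downward induction on $i$ that
\begin{equation}\label{eq:invariant}
\teq(A(\alpha))\cap S_i=
\begin{cases}
\set{\sigma(\alpha)}&\text{if $\Phi(\alpha)$ is true,}\\
\emptyset&\text{otherwise.}
\end{cases}
\end{equation}
For $i=1$ this is the desired statement.

For $i=n+1$, we apply Lemma~\ref{lem:matrix}, noting that $\Lambda_1=\set{\ell_{1,k}\colon\alpha_k=0}$. The one member of the core that is selected is $\sigma(\alpha)$ if $\alpha$ satisfies all clauses, and some $z_j$ otherwise.

Now let $i\le n$, and write $\alpha0$ and $\alpha1$ for the two extensions of $\alpha$. The set $A(\alpha)$ has the form considered in Lemma~\ref{lem:fork}, with $(c,f,f^*,a,b)=(q_i,f_i,f_i^*,q_i^0,q_i^1)$ and $F=\set{\ell_{1,i}}$.

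First suppose that $Q_i=\forall$. Then $G=\set{s_i}$, $H\setminus F=A(\alpha0)$, and $H\setminus G=A(\alpha1)$. Moreover, $S_{i+1}=S_i\cup\set{s_i}$, $\sigma(\alpha0)=s_i$, and $\sigma(\alpha1)=\sigma(\alpha)$. By induction, $\teq(A(\alpha0))$ is disjoint from $S_i$, and it meets $G$ if and only if $\Phi(\alpha0)$ is true. By Lemma~\ref{lem:fork}, the set $\teq(A(\alpha))\cap S_i$ is thus empty if $\Phi(\alpha0)$ is false, and equal to $\teq(A(\alpha1))\cap S_i$ if $\Phi(\alpha0)$ is true. The induction hypothesis for $\alpha1$ now gives \eqref{eq:invariant}.

Next suppose that $Q_i=\exists$. Then $G=\set{e_i}$, $H\setminus F=\set{e_i,e_i^*}\cup A(\alpha0)$, and $H\setminus G=A(\alpha1)\cup\set{e_i^*}$. By Lemma~\ref{lem:step} and Proposition~\ref{prop:basic}, respectively,
\[
\teq(H\setminus F)=\set{e_i,e_i^*}\cup\teq(A(\alpha0))
\qquad\text{and}\qquad
\teq(H\setminus G)=\teq(A(\alpha1)).
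\]
The first set meets $G$, so by Lemma~\ref{lem:fork}
\[
\teq(A(\alpha))\cap S_i=\bigl(\teq(A(\alpha0))\cup\teq(A(\alpha1))\bigr)\cap S_i.
\]
Since $S_{i+1}=S_i$ and $\sigma(\alpha0)=\sigma(\alpha1)=\sigma(\alpha)$, we again obtain \eqref{eq:invariant}.
\end{proof}

\begin{corollary}
Let $k\ge1$ be fixed. Under the $k$-dominator condition, membership in TEQ is in P for $k=1$ and PSPACE-complete for $k\ge2$. For tournaments induced by exactly $k$ voters, it is in P for $k\in\set{1,2,4}$ and PSPACE-complete for all other $k$.
\end{corollary}
\begin{proof}
The case of one dominator is due to \cite{DT} and also follows by iterating Lemma~\ref{lem:step}. With one, two, or four voters, any three edges of the tournament have a common supporter. So there is no cycle of length three, and the tournament is transitive. The hardness statements follow from Theorem~\ref{thm:three}, since neither doubling all voters nor adding two voters with opposite orders changes the induced tournament.
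\end{proof}

\section{PSPACE-Hardness of Finding a Member of the Tournament Equilibrium Set}

Lemma~\ref{lem:root} immediately provides a member of $\teq(T_\Phi)$. To make the search problem hard, we build a tournament with two sides such that TEQ lies entirely on one of them, and it is hard to tell which.

We use the tournament $B$ on $\set{1,\dots,12}$ that forms one half of the counterexample of Brandt and Seedig \cite{BS}. Table~\ref{tab:B} gives its dominator sets and, for each $i$, a three-cycle $\Delta_i\subseteq\dom_B(i)$, also taken from \cite{BS}. We call the middle entry of $\Delta_i$ its \emph{pivot}. The following properties can be read off the table.
\begin{enumerate}
\item[(B1)] Each member of $\dom_B(i)\setminus\Delta_i$ dominates at most one member of $\Delta_i$.
\item[(B2)] Exactly one member of $\Delta_i$ lies in the same half, $\set{1,\dots,6}$ or $\set{7,\dots,12}$, as $i$, and it is not the pivot.
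\item[(B3)] The pivot of $\Delta_i$ has at most two dominators in $\dom_B(i)$, and $5$ is not among them.
\item[(B4)] We have $5\in\Delta_i$ only for $i=7$ and $i=9$.
\end{enumerate}

\begin{table}[tb]
\centering
\begin{tabular}{r|l|l|l}
$i$&$\dom_B(i)$&$\Delta_i$&dominators of the pivot in $\dom_B(i)$\\\hline
1&$4,5,6,8,9,12$&$(12,8,4)$&$6,12$\\
2&$1,6,7,10,12$&$(10,12,6)$&$10$\\
3&$1,2,6,7,9,10$&$(7,9,6)$&$2,7$\\
4&$2,3,7,8,11$&$(11,7,2)$&$11$\\
5&$2,3,4,8,10,11$&$(2,8,10)$&$2,3$\\
6&$4,5,9,11,12$&$(9,11,4)$&$9$\\
7&$1,5,6,11,12$&$(11,5,1)$&$11$\\
8&$2,3,6,7,12$&$(12,6,3)$&$12$\\
9&$2,4,5,7,8$&$(7,2,5)$&$7$\\
10&$1,4,6,7,8,9$&$(7,4,6)$&$7,8$\\
11&$1,2,3,8,9,10$&$(1,2,8)$&$1,10$\\
12&$3,4,5,9,10,11$&$(9,3,4)$&$9,10$
\end{tabular}
\caption{The tournament $B$. An entry $(u,v,w)$ stands for the cycle $u\succ v\succ w\succ u$.}
\label{tab:B}
\end{table}

\begin{definition}[Two-sided construction]\label{def:two}
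Let $H$ be a tournament with an alternative $d$ that has a dominator in $H$. Let $X$ be obtained from $B$ by substituting $H$ for the alternative $5$. That is, each member of $H$ relates to the other eleven alternatives as $5$ does. Partition $X$ into
\[
X_1=\set{1,2,3,4,6}\cup(H\setminus\set d)
\qquad\text{and}\qquad
X_2=\set{7,\dots,12}\cup\set d.
\]
Define $Y=Y_1\cup Y_2$ in the same way from a second such pair $(H',d')$ and a disjoint copy of $B$ on $\set{1',\dots,12'}$. The tournament $T(H,d;H',d')$ on $X\cup Y$ is completed by
\[
Y_1\succ X_1\succ Y_2\succ X_2\succ Y_1.
\]
\end{definition}

The edges between the sides follow the pattern of \cite{BS}, except that $d$ and $d'$ have been placed in the ``wrong'' parts. This will matter only if they are selected in $H$ and $H'$, respectively.

For $v\in X_k$, let $O_v$ be the set of dominators of $v$ in $Y$. Then
\begin{equation}\label{eq:outside}
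O_v\neq\emptyset\qquad\text{and}\qquad X_{3-k}\succ O_v\succ X_k.
\end{equation}
The same holds with $X$ and $Y$ interchanged. We use no other property of the opposite side, so the next lemma applies to both sides.

\begin{lemma}\label{lem:side}
The following statements hold in $T(H,d;H',d')$.
\begin{enumerate}
\item\label{itm:seven} Every retentive set that meets $X$ contains $7$.
\item\label{itm:closed} If $d\notin\teq(H)$, then $X\setminus\set d$ is retentive.
\item\label{itm:leak} If $d\in\teq(H)$, then every retentive set that meets $X$ also meets $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We examine $\teq(S)$ for $S=\dom(v)$ and each $v\in X$, writing $O$ for $O_v$.

\emph{Case 1: $v=i\notin\set{5,7,9}$, or $v\in H\setminus\set d$ and $i=5$.} We claim that $\teq(S)=\Delta_i$. By (B4), the cycle $\Delta_i$ is a subset of $S$. Every other member of $S$ dominates at most one member of $\Delta_i$. For members of $O$ this follows from (B2) and \eqref{eq:outside}. If $i=5$, the members of $\dom_H(v)$ are dominated by all of $\Delta_5$. All remaining members are covered by (B1). Hence, for each $w\in\Delta_i$, the predecessor of $w$ on the cycle is the Condorcet winner of $\dom_S(w)$, and $\Delta_i$ is a minimal retentive set in $S$. By (B2) and (B3), no member of $O$ or $H$ in $S$ dominates the pivot, and the pivot has at most two dominators in $S$. So there is no other minimal retentive set, by Lemma~\ref{lem:root}.

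\emph{Case 2: $v=9$.} Here $S=\set{2,4,7,8}\cup H\cup O$, with $\dom_S(2)=\set7$ and $\dom_S(7)=H\cup O$. We first show that $\teq(H\cup O)=\teq(H)$. A member of $H\setminus\set d$ has the same dominators in $H\cup O$ as in $H$. The dominators of $d$ in $H\cup O$ are $\dom_H(d)\cup O$, and $\teq(\dom_H(d)\cup O)=\teq(\dom_H(d))$ because $\dom_H(d)$ is non-empty and dominates $O$. So a subset of $H$ is retentive in $H\cup O$ if and only if it is retentive in $H$. Every minimal retentive set in $H\cup O$ meets $H$, by Proposition~\ref{prop:basic} applied to a member of $H\setminus\set d$, and is therefore contained in $H$. This proves the equality, and Lemma~\ref{lem:step} gives
\[
\teq(S)=\set{2,7}\cup\teq(H).
\]

\emph{Case 3: $v=7$.} Here $S=\set{1,6,11,12}\cup H\cup O$. By Proposition~\ref{prop:basic},
\[
\begin{array}{lll}
\dom_S(11)=\set1\cup O,&\teq(\dom_S(11))=\set1,\\[2pt]
\dom_S(1)=H\cup\set{6,12},&\teq(\dom_S(1))=\teq(H),\\[2pt]
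\dom_S(h)=\set{11}\cup\dom_H(h),&\teq(\dom_S(h))=\set{11}&\text{for }h\in H\setminus\set d.
\end{array}
\]
Choose $h\in\dom_H(d)$. Then $h$ and its dominators in $S$ lie in $\set{11}\cup(H\setminus\set d)$, so every retentive set in $S$ meets this set. It follows that every retentive set in $S$ contains $11$, and thus includes $\set{1,11}\cup\teq(H)$. If $d\notin\teq(H)$, this last set is retentive, and
\[
\teq(S)=\set{1,11}\cup\teq(H).
\]
If $d\in\teq(H)$, then $\teq(S)$ contains $d$ and hence includes $\teq(\dom_S(d))$. In $\dom_S(d)=\dom_H(d)\cup\set{11}\cup O$, the dominators of $11$ are exactly the members of $O$. So $\teq(\dom_S(d))$ contains a member of $O$ or the alternative $11$, and in the latter case it includes $\teq(O)$. Either way, $\teq(S)$ meets $Y$.

\emph{Case 4: $v=d$.} The set $S$ contains $2$, and $2\succ O$ by \eqref{eq:outside}. Since $\teq(S)$ contains $2$ or a dominator of $2$, it meets $X\setminus\set d$.

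To prove \ref{itm:seven}, let $R$ be a retentive set that meets $X$. By Case~4, it meets $X\setminus\set d$. By Cases~1 and~2, if $R$ contains one of $3,4,9,10$, then it contains $7$. If it contains one of $1,2,6,8,12$ or a member of $H\setminus\set d$, then it contains one of $3,4,10$. If it contains $11$, then it contains $1$. So $7\in R$. Statement \ref{itm:closed} follows from Cases~1 to~3, and \ref{itm:leak} follows from \ref{itm:seven} and Case~3.
\end{proof}

\begin{theorem}\label{thm:find}
Finding a member of the tournament equilibrium set is PSPACE-hard. More precisely, from a quantified Boolean formula $\Phi$ one can compute in polynomial time a tournament $T$ and a partition $X\cup Y$ of its alternatives such that $\teq(T)\subseteq X$ if $\Phi$ is true and $\teq(T)\subseteq Y$ if $\Phi$ is false. Moreover, $T$ has a unique minimal retentive set.
\end{theorem}
\begin{proof}
As PSPACE is closed under complement, the reduction in Theorem~\ref{thm:three} yields pairs $(H,d)$ and $(H',d')$ such that $d\in\teq(H)$ if and only if $\Phi$ is false, and $d'\in\teq(H')$ if and only if $\Phi$ is true. In both pairs the decision node has a dominator. Let $T=T(H,d;H',d')$.

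Suppose that $\Phi$ is true. By Lemma~\ref{lem:side}\ref{itm:leak} for the side $Y$, every retentive set meets $X$. By Lemma~\ref{lem:side}\ref{itm:seven}, every retentive set therefore contains $7$. So the minimal retentive set is unique, and by Lemma~\ref{lem:side}\ref{itm:closed} it is contained in $X$. If $\Phi$ is false, the same argument applies with the sides interchanged. Thus any single member of $\teq(T)$ reveals whether $\Phi$ is true.
\end{proof}

In particular, every rule that always selects a non-empty subset of TEQ is PSPACE-hard to compute, no matter how it chooses among the members of TEQ.

\begin{theorem}\label{thm:unique}
Deciding whether a tournament has a unique minimal retentive set is PSPACE-complete.
\end{theorem}
\begin{proof}
Membership in PSPACE was noted in Section~2. For hardness, let $H=T_\Phi$, and let $H'$ consist of $d'$ and one alternative dominating it, so that $d'\notin\teq(H')$. Consider $T(H,d;H',d')$ and apply Lemma~\ref{lem:side}. If $\Phi$ is true, every retentive set meets $Y$ and hence contains $7'$, so the minimal retentive set is unique. If $\Phi$ is false, $X\setminus\set d$ and $Y\setminus\set{d'}$ are disjoint retentive sets, and each of them includes a minimal one.
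\end{proof}

\begin{corollary}\label{cor:bounded}
Theorems~\ref{thm:find} and~\ref{thm:unique} remain valid for tournaments that satisfy the $26$-dominator condition and are induced by a bounded number of voters.
\end{corollary}
\begin{proof}
In both reductions, $H$ and $H'$ satisfy the $2$-dominator condition and are induced by three voters. Let $P=H\setminus\set d$ and $P'=H'\setminus\set{d'}$. Then $P'\succ P$, and there are $24$ alternatives outside $P\cup P'$. If a subset meets $P\cup P'$, one of its members has at most two dominators in its intersection with $P\cup P'$, and hence at most $26$ in total. Any other subset has at most $24$ members.

For the voters, regard $H$, $H'$, and the $22$ other alternatives as blocks. Take three voters who rank each block contiguously and induce the required edges inside $H$ and $H'$. Let two of them order the blocks in the same way and the third in the opposite way, so that all majority margins between blocks are one. Now split $d$ and $d'$ off their blocks, which gives $26$ classes. Any two classes from different blocks can be named $U$ and $V$ so that $U\succ V$. Following McGarvey \cite{McGarvey}, add two voters for each such pair. If $W$ lists all other alternatives, one of them ranks $U,V,W$, and the other ranks $W,U,V$ with each of the three lists reversed. These two voters add two to the margins of $U$ over $V$ and cancel on all other pairs. In this way at most $3+2\binom{26}{2}$ voters induce the tournament.
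\end{proof}

We have not optimized the constants in Corollary~\ref{cor:bounded}. It remains open where between four \cite{DT} and $26$ dominators the search problem becomes hard, and whether it is hard for three voters.

\begin{thebibliography}{99}

\bibitem{Bachmeier}
G.~Bachmeier, F.~Brandt, C.~Geist, P.~Harrenstein, K.~Kardel, D.~Peters, and H.~G. Seedig.
$k$-Majority digraphs and the hardness of voting with a constant number of voters.
\emph{Journal of Computer and System Sciences}, 105:130--157, 2019. arXiv:1704.06304.

\bibitem{BCK}
F.~Brandt, M.~Chudnovsky, I.~Kim, G.~Liu, S.~Norin, A.~Scott, P.~Seymour, and S.~Thomass\'e.
A counterexample to a conjecture of Schwartz.
\emph{Social Choice and Welfare}, 40(3):739--743, 2013.

\bibitem{BFH}
F.~Brandt, F.~Fischer, and P.~Harrenstein.
Recognizing members of the tournament equilibrium set is NP-hard.
arXiv:0711.2961, 2007.

\bibitem{BFHM}
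F.~Brandt, F.~Fischer, P.~Harrenstein, and M.~Mair.
A computational analysis of the tournament equilibrium set.
\emph{Social Choice and Welfare}, 34(4):597--609, 2010.

\bibitem{BS}
F.~Brandt and H.~G. Seedig.
A tournament of order 24 with two disjoint TEQ-retentive sets.
arXiv:1302.5592, 2013.

\bibitem{DT}
E.~Dickey and A.~Terzoglou.
The tournament equilibrium set is PSPACE-complete, even under hereditary uniqueness.
arXiv:2611.17312, 2026.

\bibitem{DM}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{American Journal of Mathematics}, 63(3):600--610, 1941.

\bibitem{Hudry}
O.~Hudry.
A note on ``Banks winners in tournaments are difficult to recognize'' by G.~J. Woeginger.
\emph{Social Choice and Welfare}, 23(1):113--114, 2004.

\bibitem{Laslier}
J.-F. Laslier.
\emph{Tournament Solutions and Majority Voting}.
Springer, 1997.

\bibitem{Madarasi}
P.~Madarasi.
The complexity of Kemeny aggregation with three rankings.
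arXiv:2607.28588, 2026.

\bibitem{McGarvey}
D.~C. McGarvey.
A theorem on the construction of voting paradoxes.
\emph{Econometrica}, 21(4):608--610, 1953.

\bibitem{Peters}
D.~Peters.
Kemeny rank aggregation is NP-hard for three voters.
arXiv:2607.25540, 2026.

\bibitem{Schwartz}
T.~Schwartz.
Cyclic tournaments and cooperative majority voting: A solution.
\emph{Social Choice and Welfare}, 7(1):19--29, 1990.

\bibitem{SM}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In \emph{Proceedings of the 5th ACM Symposium on Theory of Computing}, pages 1--9, 1973.

\bibitem{Woeginger}
G.~J. Woeginger.
Banks winners in tournaments are difficult to recognize.
\emph{Social Choice and Welfare}, 20(3):523--528, 2003.

\end{thebibliography}

\end{document}
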